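\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{meyer}{Meyer's theorem on increasing limits}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\breve{\mathcal E}}
\newcommand{\bT}{\breve T}
\newcommand{\D}{\mathrm D}
\newcommand{\sX}{\mathsf X}
\newcommand{\sU}{\mathsf U}
\newcommand{\sM}{\mathsf M}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sS}{\mathsf S}
\newcommand{\slogan}[1]{\begin{center}\setlength{\fboxsep}{10pt}%
\fbox{\begin{minipage}{0.88\linewidth}\centering\bfseries #1\end{minipage}}\end{center}}

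\begin{document}
\title{A Short Construction of Stochastic Parallel Transport\\ along Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Misumi proved that every Kato form over a quasi-regular Dirichlet space is
represented by a unique stochastic transport along the associated Markov
process. We give a simpler proof in the same generality. The transport is a
martingale limit of products of operator-valued densities. Its
right-continuity comes from an elementary inequality for Hilbert space
contractions. Neither multiplicativity at stopping times, nor the optional
section theorem, nor the fine topology is needed.
\end{abstract}

\chapter*{Introduction}
Our purpose is to give a short proof of the main theorem of
Misumi~\cite{Misumi}. The data are a symmetric Markov process $\sX$ with
semigroup $T_t$, a bundle of Hilbert spaces $\cH_x$, and a symmetric semigroup
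$\bT_t$ on its sections with $|\bT_t\alpha|\le T_t|\alpha|$. One looks for
multiplicative contractions $\sU_t\colon\cH_{\sX_0}\to\cH_{\sX_t}$ such that
\[
  \bT_t\alpha(x)=\E_x[\sU_t^*\alpha(\sX_t)].
\]
The precise statements are Theorems~\ref{thm:unique} and~\ref{thm:exist}.
In words:

\slogan{A heat flow on sections that is dominated by the scalar heat flow is
the average of exactly one right-continuous transport.}

\section*{Where is the difficulty?}
For a fixed $t$, the operator $\sU_t$ is a Radon--Nikodym derivative. The
difficulty is to choose versions for which $\sV_t=\sU_tv$ is right-continuous.
The fibers may be infinite-dimensional, and they may shrink on sets that the
path hits. Submartingale regularization gives right limits for the pairings of
$\sV$ with test sections, but length could be lost in such a weak limit. Misumi
excludes this loss by proving multiplicativity at all bounded stopping times
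and applying the optional section theorem.

\section*{How can we take limits in norm directly?}
We use the following observation.

\slogan{A vector that is transported forward and then back returns almost to
itself, unless it has lost length on the way.}

\noindent Indeed, for a contraction $A$ of a Hilbert space,
\begin{equation}\tag{$\star$}\label{eq:star}
  |a-A^*Aa|^2=|a|^2-2|Aa|^2+|A^*Aa|^2\le |a|^2-|Aa|^2 .
\end{equation}
Take for $A$ the transport from time $t$ to a later time $T$, and put
$\sW_t=\E_x[A^*\sV_T\mid\cF_t]$. Then
\[
  |\sV_t-\sW_t|^2\le |\sV_t|^2-\E_x[\,|\sV_T|^2\mid\cF_t].
\]
The process $\sW$ obeys Doob's inequality, and this makes it right-continuous
in norm. The right-hand side is scalar, and it vanishes as $T\downarrow t$ for
all $t$ at once. Hence $\sV$ has right limits in norm, and they lie in the
correct fibers.

\section*{What becomes simpler?}
The existence proof in~\cite[Section~3.1]{Misumi} builds the transport at
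rational times, regularizes it weakly, proves strong multiplicativity, and
recovers the norm by the section theorem. It then proves quasi-continuity of
the averages by a separate argument, which uses the section theorem again,
fine continuity in a regular representation, and hitting probabilities of
compact sets.

Here we place all fibers inside $\ell^2$ and write $\bT_t$ as a kernel for all
real $t$ before turning to paths (Chapter~\ref{ch:bundles}). Multiplicativity
and quasi-continuity then hold before any regularization, and they pass to a
modification. The only regularization is the one based on~\eqref{eq:star}
(Chapter~\ref{ch:transport}). The transport is never evaluated at a stopping
time. In exchange we use two textbook facts: the analyticity of symmetric
semigroups, and the theorem on scalar supermartingales stated below. No result
of~\cite{Misumi} is assumed.

\chapter*{Prerequisites}
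The facts on scalar Dirichlet forms that we need are listed in the basic
setting; see~\cite[Chapters~III and~IV]{MR}, or~\cite{FOT} for regular forms.
From martingale theory we use Doob's $L^2$ inequality, right-continuous versions
of real martingales, and the convergence, almost surely and in $L^2$, of bounded
martingales with values in a separable Hilbert space. We also use the following
result~\cite[Theorem~VI.18]{DM}. A short proof by optional sampling is
in~\cite[Chapter~7]{Kallenberg}.

\begin{meyer}
Let $\sS^1\le\sS^2\le\cdots$ be uniformly bounded right-continuous real
supermartingales for a filtration satisfying the usual conditions. Then almost
every path of $\sup_n\sS^n$ is right-continuous.
\end{meyer}

\chapter*{Basic setting}
The setting is that of~\cite{Misumi}. Thus $m$ is a locally finite Borel
measure on a Polish space $X$, and $\cE$ is a quasi-regular symmetric Dirichlet
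form on $L^2(m)$ with semigroup $T_t$. We are given a properly associated right
process $(\sX_t,\PP_x)$, with lifetime $\zeta$, shifts $\theta_t$, natural
filtration $(\cF_t)$ and Borel transition kernels $p_t(x,dy)$ on $X$. Functions
and fibers are zero at the cemetery. Nests, exceptional sets, ``q.e.'' and
quasi-continuity refer to $\cE$. The following facts are standard.

\begin{itemize}
\item[(P1)] Countably many nests have a common refinement, that is, a nest
whose members each lie in some member of every given nest. An inequality
between quasi-continuous functions holds q.e.\ if it holds $m$-a.e. Each
$u\in\D(\cE)$ has a quasi-continuous version $\tilde u$. If $u_n\to u$ in the
form norm, a subsequence of $(\tilde u_n)$ tends to $\tilde u$ uniformly on
each member of some nest.

\item[(P2)] Given a nest, for q.e.\ $x$ the path $\PP_x$-a.s.\ maps each compact
subinterval of $[0,\zeta)$ into one of its members. Every exceptional set lies
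in a \emph{properly exceptional} one: a Borel exceptional set that is almost
surely never visited from starting points outside it.

\item[(P3)] For $t>0$ and bounded Borel $f\in L^2(m)$, the function $p_tf$ is a
quasi-continuous version of $T_tf$. In particular $p_t(\cdot,B)=0$ q.e.\ if
$m(B)=0$.

\item[(P4)] The Markov property holds for $(\cF_{t+})$, and $\cF_{t+}$ agrees
with $\cF_t$ up to $\PP_x$-null sets. Under $\PP_x$ we complete the filtration
whenever we choose versions of martingales.
\end{itemize}

Fix a countable base of open sets $O$ of finite measure that is closed under
finite unions. Let $\cA\subset C_b(X)\cap L^2(m)$ be the countable family of
functions $1\wedge n\operatorname{dist}(\cdot,X\setminus O)$, $n\geq1$. The
indicator of any open set is an increasing limit of members of $\cA$. Outer
regularity and the monotone class theorem therefore give:

\begin{itemize}
\item[(P5)] $\cA$ is total in $L^2(m)$. A vector space of bounded functions on
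$X^k$ contains all bounded Borel functions if it contains the products
$f_1\otimes\dots\otimes f_k$, $f_i\in\cA$, and is closed under bounded pointwise
limits. In particular these products are total in $L^2(\mu)$ for every finite
Borel measure $\mu$ on $X^k$.
\end{itemize}

\chapter*{Notation}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.2\textwidth}p{0.75\textwidth}@{}}
\textbf{Notation}&\textbf{Meaning}\\\hline
total & Having dense linear span. All Hilbert spaces are real.\\
$e_j$ & The standard basis of $\ell^2$.\\
$A^*$ & The adjoint of $A$. We identify each fiber with its dual.\\
$\Pi(x)$ & The orthogonal projection of $\ell^2$ onto the fiber $\cH_x$.\\
$\|\alpha\|_{\bE}$ & The form norm $(\bE(\alpha,\alpha)+\|\alpha\|_2^2)^{1/2}$
of a nonnegative form.\\
$q$ & A positive rational number. In a limit $q\downarrow t$ we require $q>t$.
\end{tabular}

\medskip\noindent
Measurability and limits of operators are understood in the strong sense. For
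contractions of $\ell^2$, both can be tested on the vectors $e_j$.

\chapter{Bundles and Kato Forms inside $\ell^2$}\label{ch:bundles}
\section*{Overview}
Lemma~\ref{lem:embed} turns sections of a quasi-Hilbert bundle into ordinary
$\ell^2$-valued maps. We then recall Kato forms and their quasi-realizations.
The outcome of the chapter is Proposition~\ref{prp:kernel}: the semigroup of a
Kato form has a contraction-valued density with respect to $p_t$, outside one
exceptional set that does not depend on $t$.

\section*{Prior work}
The definitions are those of Misumi~\cite[Sections~1.2 and~2.1]{Misumi}; a
related notion for RCD spaces is due to Debin, Gigli and
Pasqualetto~\cite{DGP}. Proposition~\ref{prp:realization} and its proof are also
Misumi's, and are included for completeness. For semigroup domination see Hess,
Schrader and Uhlenbrock~\cite{HSU}. Embeddings of continuous fields of Hilbert
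spaces in a constant field go back to Dixmier and Douady~\cite{DD}. The use of
power series to choose versions of a symmetric semigroup is
Stein's~\cite[Chapter~III]{Stein}; we apply it in the form norm.

\section{Quasi-Hilbert bundles}
\begin{dfn}
A \emph{quasi-Hilbert bundle} is a family $\cH=(\cH_x)_{x\in X}$ of Hilbert
spaces with a \emph{fundamental} sequence of sections $(\xi_k)$: the functions
$\langle\xi_k,\xi_l\rangle$ are quasi-continuous, and $(\xi_k(x))$ is total in
$\cH_x$ for q.e.\ $x$. Two such sequences define the same bundle if their mutual
inner products are quasi-continuous. A section $\alpha$ is \emph{measurable} if
all $\langle\alpha,\xi_k\rangle$ are Borel. It is \emph{quasi-continuous} if
these functions and $|\alpha|$ are quasi-continuous.

A nest $(F_n)$ is \emph{adapted} if on each $F_n$ the functions
$\langle\xi_k,\xi_l\rangle$ are continuous and $(\xi_k)$ is total at every
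point. The set $\cH|_{F_n}$ of pairs $(x,a)$, $x\in F_n$, $a\in\cH_x$, then
carries the topology generated by $x$, $|a|$ and the
$\langle a,\xi_k(x)\rangle$.
\end{dfn}

\begin{lem}\label{lem:embed}
Let $(F_n)$ be an adapted nest. The fibers over $\bigcup_nF_n$ can be embedded
linearly and isometrically in $\ell^2$ so that each $\cH|_{F_n}$ is a
topological subspace of $F_n\times\ell^2$.
\end{lem}
\begin{proof}
Replace $\xi_k$ by $2^{-k}\xi_k/(1+|\xi_k|)$; the topology is unchanged. The
Gram matrix $g(x)=(\langle\xi_k(x),\xi_l(x)\rangle)_{k,l}$ now has entries
bounded by $2^{-k-l}$. So it is a nonnegative contraction of $\ell^2$ that
depends norm-continuously on $x\in F_n$. By polynomial approximation, so does
$g(x)^{1/2}$. The assignment $\xi_k(x)\mapsto g(x)^{1/2}e_k$ preserves inner
products and defines the embedding. It makes every $\xi_k$ a continuous map
$F_n\to\ell^2$.

Let $x_i\to x$ in $F_n$, $a_i\in\cH_{x_i}$ and $a\in\cH_x$. If $a_i\to a$ in
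$\ell^2$, then $|a_i|\to|a|$ and
$\langle a_i,\xi_k(x_i)\rangle\to\langle a,\xi_k(x)\rangle$ for all $k$.
Conversely, these limits give
$\langle a_i,\xi_k(x)\rangle\to\langle a,\xi_k(x)\rangle$. By totality
$\langle a_i,a\rangle\to|a|^2$, and hence $|a_i-a|\to0$.
\end{proof}

From now on $\cH_x\subset\ell^2$, and the fibers over the exceptional set
$X\setminus\bigcup_nF_n$ are replaced by $\{0\}$. The projections $\Pi(x)$ are
Borel in $x$, by the Gram--Schmidt process. A section is measurable, or
quasi-continuous, exactly when it has that property as a map $X\to\ell^2$.

\section{Kato forms and quasi-realization}
\begin{dfn}\label{dfn:kato}
Let $\cH^0$ be an $m$-measurable field of separable Hilbert spaces. A
\emph{bundle form} is a closed, densely defined symmetric form $\bE$ on
$L^2(m;\cH^0)$ that is bounded below. We write $\bT_t$ for its semigroup. It is
a \emph{Kato form} if it is nonnegative and
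\[
  |\bT_t\alpha|\le T_t|\alpha|\qquad(t>0,\ \alpha\in L^2(m;\cH^0)).
\]
A \emph{quasi-realization} of $\bE$ is a quasi-Hilbert bundle $\cH$, measurably
and isometrically identified with $\cH^0$ $m$-a.e., with two properties. Each
$\alpha\in\D(\bE)$ has a quasi-continuous version $\tilde\alpha$ in $\cH$, and
$(\tilde\alpha_k)$ is a fundamental sequence of $\cH$ for some form-dense
sequence $(\alpha_k)$.
\end{dfn}

In~\cite{Misumi} a Kato form satisfies four equivalent conditions. Domination is
one of them, and we use no other. By (P1), $\tilde\alpha$ is unique q.e.

\begin{lem}\label{lem:series}
Let $\bE$ be a Kato form. Then $|\alpha|\in\D(\cE)$ for all $\alpha\in\D(\bE)$.
If $\sum_j\|\alpha_j\|_{\bE}<\infty$, then $\sum_j\widetilde{|\alpha_j|}$
converges uniformly on each member of some nest.
\end{lem}
\begin{proof}
Domination gives
$\langle|\alpha|-T_t|\alpha|,|\alpha|\rangle_2\le
\langle\alpha-\bT_t\alpha,\alpha\rangle_2$. Dividing by $t$ and letting
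$t\downarrow0$, we get $|\alpha|\in\D(\cE)$ and
$\||\alpha|\|_{\cE}\le\|\alpha\|_{\bE}$. Thus $\sum_j|\alpha_j|$ converges in
$\D(\cE)$. Apply (P1) to the partial sums. They increase, so uniform convergence
of a subsequence suffices.
\end{proof}

\begin{prp}\label{prp:realization}
Every Kato form has a quasi-realization.
\end{prp}
\begin{proof}
Take a form-dense sequence $(\alpha_k)$. By Lemma~\ref{lem:series} and
polarization, $\langle\alpha_k,\alpha_l\rangle$ has a quasi-continuous version
$g_{kl}$. Testing on rational vectors and using (P1), we see that $(g_{kl}(x))$
is symmetric and positive semidefinite for q.e.\ $x$. It is then the Gram matrix
of a total sequence $(\tilde\alpha_k(x))$ in a Hilbert space $\cH_x$. This
defines a quasi-Hilbert bundle. For $m$-a.e.\ $x$ the map
$\tilde\alpha_k(x)\mapsto\alpha_k(x)$ extends to an isometry
$\cH_x\to\cH_x^0$, which is onto because $(\alpha_k)$ is dense in $L^2$.

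Given $\alpha\in\D(\bE)$, choose $\beta_j$ among the $\alpha_k$ with
$\sum_j\|\beta_j-\alpha\|_{\bE}<\infty$. The function
$|\tilde\beta_{j+1}-\tilde\beta_j|$ is a quasi-continuous version of
$|\beta_{j+1}-\beta_j|$. By Lemma~\ref{lem:series}, $(\tilde\beta_j)$ converges
uniformly on each member of a nest. Its limit is a quasi-continuous version of
$\alpha$.
\end{proof}

\section{The kernel of a Kato form}
Fix a Kato form $\bE$ and any quasi-realization $\cH$, embedded in $\ell^2$. For
$t>0$, extend $\bT_t$ to $L^2(m;\ell^2)$ by $\bT_t\alpha:=\bT_t(\Pi\alpha)$. The
semigroup law and domination remain valid.

\begin{lem}\label{lem:joint}
Let $\alpha\in L^2(m;\ell^2)$ be bounded and Borel. There are a nest $(F_n)$ and
Borel sections $u_t\alpha$ of $\cH$, $t>0$, bounded by $\sup|\alpha|$, such that
$u_t\alpha=\bT_t\alpha$ $m$-a.e.\ and $(t,x)\mapsto u_t\alpha(x)$ is continuous
on each $(0,\infty)\times F_n$.
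\end{lem}
\begin{proof}
By the spectral theorem, $t\mapsto\bT_t\alpha$ extends to a holomorphic map from
$\{\operatorname{Re}t>0\}$ to the complexification of $\D(\bE)$. The variable
$z=(t-1)/(t+1)$ maps this half-plane onto the unit disk. Hence
\[
  \bT_t\alpha=\sum_{j\ge0}z^j\alpha_j,\qquad \alpha_j\in\D(\bE),\qquad
  \sum_{j\ge0}r^j\|\alpha_j\|_{\bE}<\infty\quad(0<r<1).
\]
By Lemma~\ref{lem:series} and (P1), there is a nest on whose members all
$\tilde\alpha_j$ are continuous and $\sum_jr^j|\tilde\alpha_j|$ converges
uniformly for each rational $r\in(0,1)$. Put
$u_t\alpha=\sum_jz^j\tilde\alpha_j$ on the union of the nest, and $0$ elsewhere.
Finally, retract radially onto the ball of radius $\sup|\alpha|$. By domination
this changes each $u_t\alpha$ only on an $m$-null set.
\end{proof}

Fix these versions. Let $\cC$ be the smallest $\mathbb Q$-vector space of maps
$X\to\ell^2$ that contains all $fe_j$, $f\in\cA$, and is stable under
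multiplication by $\cA$ and under every $u_q$. It is countable, and its members
are bounded, Borel, quasi-continuous and square integrable. By (P5), it is dense
in $L^2(m;\ell^2)$, and in $L^1(\mu;\ell^2)$ for every finite Borel measure
$\mu$.

\begin{prp}\label{prp:kernel}
There are a set $Y\subset X$ with properly exceptional complement and, for each
$t>0$, a Borel family of contractions $K_t(x,y)$ of $\ell^2$ with the following
properties. For bounded Borel $\alpha\colon X\to\ell^2$, put
\[
  Q_t\alpha(x)=\int_XK_t(x,y)^*\alpha(y)\,p_t(x,dy).
\]
\begin{enumerate}
\item $Q_t\alpha$ is a section of $\cH$, and $Q_tQ_s=Q_{t+s}$ for all $s,t>0$.
\item If $\alpha\in L^2(m;\ell^2)$, then $Q_t\alpha$ is a quasi-continuous
version of $\bT_t\alpha$.
\item Let $\alpha\in\cC$ and $x\in Y$. Then $Q_t\alpha(x)=u_t\alpha(x)$, and this
is continuous in $t>0$. Moreover, $\PP_x$-a.s., $t\mapsto\alpha(\sX_t)$ is
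right-continuous, and so is $t\mapsto Q_{r-t}\alpha(\sX_t)$ on $[0,r)$ for every
$r>0$.
\item For $x\in Y$, the vectors $Q_q\alpha(x)$ with $\alpha\in\cC$ and $q$
rational are total in $\cH_x$.
\end{enumerate}
\end{prp}
\begin{proof}\leavevmode
\begin{itemize}
\item We first choose $Y$. For rational $s,t>0$, the relations
\begin{equation}\label{eq:relations}
  u_t(\alpha+\beta)=u_t\alpha+u_t\beta,\qquad
  |u_t\alpha|\le p_t|\alpha|,\qquad
  u_t(u_s\alpha)=u_{t+s}\alpha\qquad(\alpha,\beta\in\cC)
\end{equation}
hold $m$-a.e., hence q.e. The sections $\bT_q\alpha$, $\alpha\in\cC$, are
form-dense. So each $\alpha_k$ of Definition~\ref{dfn:kato} is a limit of them
with summable errors, and Lemma~\ref{lem:series} shows that the vectors
$u_q\alpha(x)$ are total in $\cH_x$ for q.e.\ $x$. By Lemma~\ref{lem:joint} and
(P2), we can choose $Y$ so that \eqref{eq:relations} holds on $Y$ and assertions
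3 and 4 hold with $u$ in place of $Q$.

Now let rational times decrease to a real $t>0$. Since $|\alpha(\sX_\cdot)|$ is
bounded and right-continuous, \eqref{eq:relations} holds on $Y$ for all real
$t>0$ and rational $s>0$.

\item We next construct the kernel. For $x\in Y$, by \eqref{eq:relations} and
density, $\alpha\mapsto u_t\alpha(x)$ extends from $\cC$ to a linear contraction
\[
  L^1(p_t(x,\cdot);\ell^2)\longrightarrow\cH_x,\qquad
  \alpha\longmapsto Q_t\alpha(x).
\]
Put $Q_t\alpha=0$ off $Y$. By (P5), $Q_t\alpha$ is Borel for bounded Borel
$\alpha$. Assertions 3 and 4 hold because paths from $Y$ stay in $Y$ until
$\zeta$.

Take successively finer finite partitions $\mathcal P_n$ of $X$ that generate
the Borel sets. Define contractions $K^n_t(x,y)$ by
\[
  K_t^n(x,y)^*w=\frac{Q_t(\mathbf 1_Bw)(x)}{p_t(x,B)}
  \qquad(y\in B\in\mathcal P_n,\ w\in\ell^2),
\]
with $0/0=0$. For each $j$, the sequence $K^n_t(x,\cdot)e_j$ is a bounded
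martingale under $p_t(x,\cdot)$. Let $K_t=\lim_nK_t^n$ where the limit exists,
and $K_t=0$ elsewhere. The integral formula for $Q_t\alpha$ holds for
$\alpha=\mathbf 1_Bw$ with $B\in\mathcal P_n$, and hence for all $\alpha$ by
density.

\item We finally prove assertions 1 and 2. For $\alpha\in\cC$, the identity
$Q_tQ_s\alpha=Q_{t+s}\alpha$ holds for rational $s$ by \eqref{eq:relations}, and
for real $s$ by assertion 3 and bounded convergence. It extends to all $\alpha$
by density, since both sides are linear in $\alpha$ and bounded in norm by
$p_{t+s}|\alpha|$.

For assertion 2, take $\alpha_n\in\cC$ with $\alpha_n\to\alpha$ in
$L^2(m;\ell^2)$. By domination, (P1) and (P3),
\[
  |Q_t\alpha-u_t\alpha|\le|Q_t(\alpha-\alpha_n)|+|u_t\alpha_n-u_t\alpha|
  \le2p_t|\alpha-\alpha_n|\qquad\text{q.e.}
\]
The right-hand side tends to $0$ in $\D(\cE)$, hence q.e.\ along a subsequence.
So $Q_t\alpha=u_t\alpha$ q.e.\qedhere
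\end{itemize}
\end{proof}

\chapter{Stochastic Transport}\label{ch:transport}
\section*{Overview}
After the definitions we prove uniqueness (Theorem~\ref{thm:unique}) and
existence (Theorem~\ref{thm:exist}). For existence, we multiply the kernels
$K_t$ along partitions and regularize the limit by means of \eqref{eq:star}.

\section*{Prior work}
Both theorems are due to Misumi~\cite[Sections~3.1.4 and~3.1.5]{Misumi}, and
our uniqueness proof is a rearrangement of the one given there. The martingale
of products in Lemma~\ref{lem:products} is the classical device behind Meyer's
representation of scalar subordinate semigroups~\cite{Meyer}; see
\cite[Section~III.2]{BG}. Operator-valued multiplicative functionals were
studied by Pinsky~\cite{Pinsky}. On manifolds,
Must\u{a}\c{t}ea~\cite{Mustatea} obtains the transport from products along dyadic
partitions. Lemma~\ref{lem:back} adapts a familiar argument for martingales of a
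Markov process, namely approximation by cylinder functions together with Doob's
inequality. We are not aware of an earlier use of \eqref{eq:star} to obtain path
regularity as in Lemma~\ref{lem:limits}.

\section{Quasi-right transports}
\begin{dfn}
A \emph{stochastic transport} on a quasi-Hilbert bundle $\cH$ is a family of
bounded linear maps
$\sU_t(\omega)\colon\cH_{\sX_0(\omega)}\to\cH_{\sX_t(\omega)}$ such that
\begin{enumerate}
\item $\sU_0=I$;
\item $\sU_t\xi(\sX_0)$ is $(\cF_{t+})$-progressive for each measurable section
$\xi$;
\item $C_T:=\sup_x\E_x[\sup_{t\le T}\|\sU_t\|]$ is finite for each $T$.
\end{enumerate}
It is \emph{contractive} if $C_T\le1$ for all $T$. It is \emph{multiplicative}
if, for all $x$ outside one exceptional set,
\[
  \sU_{s+t}=(\sU_t\circ\theta_s)\sU_s\quad\PP_x\text{-a.s.}\qquad(s,t\ge0).
\]
A multiplicative transport is \emph{quasi-right} if, for each measurable section
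$\xi$ and q.e.\ $x$, the path $t\mapsto(\sX_t,\sU_t\xi(\sX_0))$ is
$\PP_x$-a.s.\ right-continuous in $\cH|_{F_n}$ before the exit time from $F_n$,
for every member $F_n$ of an adapted nest.
\end{dfn}

By Lemma~\ref{lem:embed} and (P2), the last condition says simply that
$t\mapsto\sU_t\xi(\sX_0)$ is right-continuous in $\ell^2$. Our removal of the
fibers over an exceptional set is harmless. Paths from q.e.\ point never see
these fibers, and a transport extends to them by $\sU_0=I$ and $\sU_t=0$ for
$t>0$.

\begin{dfn}
Write $P_t\alpha(x)=\E_x[\sU_t^*\alpha(\sX_t)]$. A multiplicative transport is
\emph{associated} with a bundle form $\bE$ on $L^2(m;\cH)$ if
$P_t\alpha=\bT_t\alpha$ $m$-a.e.\ for all $t>0$ and all bounded measurable
sections $\alpha\in L^2(m;\cH)$. It is \emph{properly associated} if these
sections $P_t\alpha$ are also quasi-continuous.
\end{dfn}

\section{Uniqueness of the transport}
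\begin{thm}[Uniqueness]\label{thm:unique}
Suppose that two quasi-right transports $\sU$ and $\sU'$ on a quasi-Hilbert
bundle are associated with the same bundle form. Then
$\PP_x(\sU_t=\sU'_t\text{ for all }t\ge0)=1$ for q.e.\ $x$.
\end{thm}
\begin{proof}
Let $P_t$ and $P'_t$ be the two families of averages.
\begin{itemize}
\item We first show that $P_t\alpha=P'_t\alpha'$ q.e.\ whenever $t>0$ and
$\alpha,\alpha'$ are bounded measurable versions of the same $L^2$ section. Let
$r=t/n$ with $n\ge2$. The sections $P_{t-r}\alpha$ and $P'_{t-r}\alpha'$ agree
$m$-a.e. By (P3) they agree at $\sX_r$, $\PP_x$-a.s., for q.e.\ $x$.
Multiplicativity and the Markov property now give, for q.e.\ $x$ and
$v=\Pi(x)e_j$,
\begin{align*}
  |\langle v,P_t\alpha(x)-P'_t\alpha'(x)\rangle|
  &=|\E_x\langle(\sU_r-\sU'_r)v,P_{t-r}\alpha(\sX_r)\rangle|\\
  &\le C_t\sup|\alpha|\;\E_x|(\sU_r-\sU'_r)v|.
\end{align*}
This tends to $0$ as $n\to\infty$, by right-continuity at $0$ and dominated
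convergence.

\item We then test against cylinder functions. Let $0<t_1<\dots<t_k=q$ be
rational, and let $F=f_1(\sX_{t_1})\cdots f_k(\sX_{t_k})$ with $f_i\in\cA$.
Multiplicativity and the Markov property give, for q.e.\ $x$,
\[
  \E_x[F\,\sU_q^*\Pi(\sX_q)e_j]
  =P_{t_1}\bigl(f_1P_{t_2-t_1}(f_2\cdots
     P_{t_k-t_{k-1}}(f_k\Pi e_j)\cdots)\bigr)(x).
\]
By association and the first step, the right-hand side is q.e.\ the same for
$\sU'$. There are countably many choices of the data. So, for q.e.\ $x$, each
variable $Z=(\sU_q-\sU'_q)^*\Pi(\sX_q)e_j$ satisfies $\E_x[FZ]=0$ for all such
$F$. Now $Z$ is integrable and vanishes on $\{q\ge\zeta\}$, and the rational
times generate $\cF_q$. Hence $\E_x[Z\mid\cF_q]=0$ by (P5), and $Z=0$ a.s.\ by
(P4). Thus $\sU_q=\sU'_q$ a.s.\ for all rational $q$. Right-continuity extends
this to all times.\qedhere
\end{itemize}
\end{proof}

\section{Existence of the transport}
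\begin{thm}[Existence]\label{thm:exist}
Let $\bE$ be a Kato form and $\cH$ a quasi-realization of it. Then $\cH$ carries
a contractive quasi-right transport properly associated with $\bE$.
\end{thm}

Take $Y$, $K_t$ and $Q_t$ from Proposition~\ref{prp:kernel}, with $K_t=0$ when
either argument is the cemetery. Lemma~\ref{lem:products} constructs the
transport at each fixed time. Lemmas~\ref{lem:mean}--\ref{lem:limits} show that
it has a right-continuous modification.

\begin{lem}\label{lem:products}
There are $\cF_t$-measurable contractions $\sM_t$ of $\ell^2$, with $\sM_0=I$ and
$\sM_t=0$ on $\{t\ge\zeta\}$ for $t>0$, such that for all $x\in Y$, $s,t>0$ and
bounded Borel $\alpha$,
\[
  \sM_{s+t}=(\sM_t\circ\theta_s)\sM_s\quad\PP_x\text{-a.s.},\qquad
  \E_x[\sM_t^*\alpha(\sX_t)]=Q_t\alpha(x).
\]
\end{lem}
\begin{proof}
For a partition $\pi=\{0=t_0<\dots<t_k=t\}$, let
$\mathcal G_\pi=\sigma(\sX_r:r\in\pi)$ and
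\[
  \sM_\pi=K_{t_k-t_{k-1}}(\sX_{t_{k-1}},\sX_{t_k})\cdots K_{t_1}(\sX_0,\sX_{t_1}).
\]
For bounded Borel $f_i$ and $\alpha$, the Markov property gives
\[
  \E_x[f_1(\sX_{t_1})\cdots f_{k-1}(\sX_{t_{k-1}})\,\sM_\pi^*\alpha(\sX_t)]
  =Q_{t_1}f_1Q_{t_2-t_1}\cdots f_{k-1}Q_{t_k-t_{k-1}}\alpha(x).
\]
Apply this to a refinement $\pi'$ of $\pi$, with $f_i=1$ at the added points.
The semigroup law yields $\E_x[\sM_{\pi'}\mid\mathcal G_\pi]=\sM_\pi$. So the
products form a bounded martingale along any increasing sequence of partitions.

Let $\pi_n$ divide $[0,t]$ into $2^n$ equal parts. Put $\sM_t=\lim_n\sM_{\pi_n}$
where the limit exists, and $0$ elsewhere. For any $\pi$, the limit along
$\pi\cup\pi_n$ has the same conditional expectation as $\sM_t$ given each
$\mathcal G_{\pi_n}$. These $\sigma$-fields generate $\cF_t$, so the two limits
agree a.s. Therefore
\[
  \E_x[\sM_t\mid\mathcal G_\pi]=\sM_\pi\qquad\text{for every partition $\pi$ of }[0,t].
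\]
The choice $\pi=\{0,t\}$ gives the formula for $Q_t$. It also follows that
$\sM_{\rho_n}\to\sM_t$ a.s.\ for all increasing partitions $\rho_n$ with dense
union. Use this on $[0,s+t]$, dividing both $[0,s]$ and $[s,s+t]$ into $2^n$
equal parts. The product splits into two contractions, which tend a.s.\ to
$\sM_t\circ\theta_s$ (by the Markov property) and to $\sM_s$.
\end{proof}

Write $\sM_{s,t}=\sM_{t-s}\circ\theta_s$. For $x\in Y$ and $0\le r\le s<t$, the
Markov property gives, $\PP_x$-a.s.,
\begin{equation}\label{eq:markov}
  \sM_{r,t}=\sM_{s,t}\sM_{r,s},\qquad
  \E_x[\sM_{s,t}^*\alpha(\sX_t)\mid\cF_s]=Q_{t-s}\alpha(\sX_s).
\end{equation}
In the next three lemmas we fix $x\in Y$ and $v\in\cH_x$, work under $\PP_x$,
and put $\sV_t=\sM_tv$. By \eqref{eq:markov}, $|\sV_t|\le|\sV_s|$ a.s.\ when
$s\le t$. Let $\mathbb H_t$ be the space of $\cF_t$-measurable elements of
$L^2(\PP_x;\ell^2)$ that vanish on $\{t\ge\zeta\}$. It contains $\sV_t$.

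\begin{lem}\label{lem:mean}
The map $t\mapsto\sV_t$ is right-continuous in $L^2(\PP_x;\ell^2)$.
\end{lem}
\begin{proof}
For $r>t$ we have $\E_x|\sV_r-\sV_t|^2\le2\E_x\langle\sV_t-\sV_r,\sV_t\rangle$.
So it is enough to show that
$\E_x\langle\sV_r,\Phi\rangle\to\E_x\langle\sV_t,\Phi\rangle$ as $r\downarrow t$,
for a family of $\Phi$ whose closed span contains $\sV_t$.

If $t>0$, take $\Phi=F\alpha(\sX_t)$, where $\alpha\in\cC$ and $F$ is bounded
and $\cF_s$-measurable for some $s<t$. These are total in $\mathbb H_t$ by (P5),
and for $r\ge t$,
\[
  \E_x[F\langle\sV_r,\alpha(\sX_r)\rangle]
  =\E_x[F\langle\sV_s,Q_{r-s}\alpha(\sX_s)\rangle].
\]
If $t=0$, take $\Phi=\alpha(x)$ with $\alpha=u_q\beta$, $\beta\in\cC$. These are
total in $\cH_x$ by Proposition~\ref{prp:kernel}(4), and for $r\ge0$,
\[
  \E_x\langle\sV_r,\alpha(\sX_r)\rangle=\langle v,Q_{r+q}\beta(x)\rangle .
\]
In both cases, by Proposition~\ref{prp:kernel}(3), the right-hand side is
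continuous in $r\ge t$, and $\alpha(\sX_r)\to\alpha(\sX_t)$ boundedly as
$r\downarrow t$.
\end{proof}

\begin{lem}\label{lem:back}
Let $T>0$ be rational and $\Phi\in\mathbb H_T$. The process
\[
  \sW_t=\E_x[\sM_{t,T}^*\Phi\mid\cF_t],\qquad0\le t<T,
\]
has a modification that is right-continuous in $\ell^2$ and satisfies
$\sW_t\in\cH_{\sX_t}$ for all $t$.
\end{lem}
\begin{proof}
Suppose first that $\Phi=f_1(\sX_{t_1})\cdots f_k(\sX_{t_k})e_j$, with
$f_i\in\cA$ and rational $0=t_0<t_1<\dots<t_k=T$. Define members of $\cC$ by
$\beta_k=f_ke_j$ and $\beta_i=f_i\,u_{t_{i+1}-t_i}\beta_{i+1}$. Repeated use of
\eqref{eq:markov} gives
\[
  \sW_t=f_1(\sX_{t_1})\cdots f_{i-1}(\sX_{t_{i-1}})\,Q_{t_i-t}\beta_i(\sX_t)
  \qquad(t_{i-1}\le t<t_i).
\]
This version has both properties, by Proposition~\ref{prp:kernel}(1) and~(3).

By (P5), linear combinations of such $\Phi$ are dense in $\mathbb H_T$. For them
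$|\sW_t|\le\E_x[\,|\Phi|\mid\cF_t]$, so Doob's inequality gives
$\E_x\sup_{t<T}|\sW_t|^2\le4\E_x|\Phi|^2$. Approximate a general $\Phi$ with
summable errors. The corresponding processes converge uniformly in $t$ almost
surely, and uniform limits preserve both properties.
\end{proof}

\begin{lem}\label{lem:limits}
Almost surely, for every $t\ge0$, the limit $\lim_{q\downarrow t}\sV_q$ exists
in $\ell^2$ and lies in $\cH_{\sX_t}$.
\end{lem}
\begin{proof}
Let $d_n(t)$ be the first multiple of $2^{-n}$ strictly larger than $t$. Put
\[
  \sW^n_t=\E_x[\sM_{t,d_n(t)}^*\sV_{d_n(t)}\mid\cF_t],\qquad
  \sS^n_t=\E_x[\,|\sV_{d_n(t)}|^2\mid\cF_t].
\]
On each interval where $d_n$ is constant, take the version of $\sW^n$ from
Lemma~\ref{lem:back} and a right-continuous version of the martingale $\sS^n$.

Since $|\sV|$ decreases, the $\sS^n$ are supermartingales and
$0\le\sS^n\le\sS^{n+1}\le|v|^2$. By Meyer's theorem on increasing limits,
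$\sS=\sup_n\sS^n$ is a.s.\ right-continuous. By Lemma~\ref{lem:mean},
$\sS_q=|\sV_q|^2$ a.s.

Apply \eqref{eq:star} with $A=\sM_{q,d_n(q)}$ and $a=\sV_q$, so that
$Aa=\sV_{d_n(q)}$. Conditioning on $\cF_q$ and using Jensen's inequality, we
obtain
\[
  |\sV_q-\sW^n_q|^2\le\sS_q-\sS^n_q .
\]
Outside a single null set, this holds for all $n$ and all rational $q$, and the
processes $\sW^n$, $\sS^n$ and $\sS$ are right-continuous. There, for every real
$t\ge0$,
\[
  \limsup_{q\downarrow t}|\sV_q-\sW^n_t|^2\le\sS_t-\sS^n_t
  \longrightarrow0\qquad(n\to\infty).
\]
Hence $\sV_q$ is Cauchy as $q\downarrow t$. Its limit equals $\lim_n\sW^n_t$,
which lies in the closed subspace $\cH_{\sX_t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Put $\sU_0=I$. For $t>0$, let $\sU_t$ be the restriction to $\cH_{\sX_0}$ of
\[
  \lim_{q\downarrow t}\sM_q\Pi(\sX_0)
\]
if this limit exists and has range in $\cH_{\sX_t}$. Otherwise let $\sU_t=0$.
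\begin{itemize}
\item We check that $\sU$ is a contractive transport. Every $\sU_t(\omega)$ is a
contraction. For $t<T$, the definition involves countably many operations on
$\Pi(\sX_0)$, $\Pi(\sX_t)$ and the $\sM_q$ with $q<T$. So $\sU_t\xi(\sX_0)$ is
$\mathcal B([0,T))\otimes\cF_T$-measurable on $[0,T)\times\Omega$ for every $T$.
Hence it is $(\cF_{t+})$-progressive.

\item We check that $\sU$ is a right-continuous modification of $\sM$. Let
$x\in Y$, and apply Lemma~\ref{lem:limits} to the vectors $v=\Pi(x)e_j$. It shows
that, $\PP_x$-a.s., the limit above exists and has range in $\cH_{\sX_t}$ for
all $t\ge0$. For each fixed $t\geq0$, Lemma~\ref{lem:mean} identifies the limit
a.s.\ with $\sM_t\Pi(x)$. In particular it agrees with $\sU_0$ at $t=0$. A
function defined by right limits is right-continuous. Thus, $\PP_x$-a.s.,
$t\mapsto\sU_tv$ is right-continuous for all $v\in\cH_x$, and
\begin{equation}\label{eq:modification}
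  \sU_t=\sM_t\ \text{ on }\cH_x\quad\PP_x\text{-a.s.}\qquad(x\in Y,\ t\ge0).
\end{equation}

\item The remaining properties are inherited from $\sM$. Let $x\in Y$. By
\eqref{eq:modification} and the Markov property,
$\sU_t\circ\theta_s=\sM_t\circ\theta_s$ on $\cH_{\sX_s}$, $\PP_x$-a.s. Since
$\sU_s$ takes values in $\cH_{\sX_s}$, Lemma~\ref{lem:products} gives
\[
  (\sU_t\circ\theta_s)\sU_s=(\sM_t\circ\theta_s)\sM_s=\sM_{s+t}=\sU_{s+t}
  \quad\text{on }\cH_x,\quad\PP_x\text{-a.s.}
\]
So $\sU$ is multiplicative, and hence quasi-right. Finally, for $t>0$ and a
bounded measurable section $\alpha$,
\[
  \E_x[\sU_t^*\alpha(\sX_t)]=\Pi(x)\,\E_x[\sM_t^*\alpha(\sX_t)]
  =\Pi(x)Q_t\alpha(x)=Q_t\alpha(x).
\]
By Proposition~\ref{prp:kernel}(2), $\sU$ is properly associated with
$\bE$.\qedhere
\end{itemize}
\end{proof}

\renewcommand{\bibname}{References}
\end{document}
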